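# Sharp truncation errors for Markov chains on a half-strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Truncate a positive recurrent Markov chain at level $N$ and return the overflow to the top level. The total variation error in the stationary distribution is at least the stationary mass $t_N$ above level $N$. We prove a matching upper bound for level-dependent chains that mix uniformly within levels. If the level falls by at most one per step, the bound needs no drift, moment or tail assumption. For asymptotically homogeneous chains we determine the error and the loss rate to first order, by a single formula valid for all tails. This solves the two open problems of Masuyama, Katsumata and Kimura under an aperiodicity condition, which we show cannot be dropped.

## 1. Introduction and results

Let $P$ be an irreducible, positive recurrent transition matrix with stationary distribution $\pi$. Its state space is a disjoint union of finite nonempty *levels* $L_0,L_1,\dots$. Write $\ell(x)$ for the level of $x$, and put
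$$S_N=L_0\cup\dots\cup L_N,\qquad t_N=1-\pi(S_N).$$

A *top truncation* is a stochastic matrix $P_N$ on $S_N$ with $P_N(x,y)=P(x,y)$ for $\ell(y)<N$ and $P_N(x,y)\ge P(x,y)$ for $\ell(y)=N$. Let $\pi_N$ be its stationary distribution, extended by zero. With $\|\cdot\|$ the $\ell^1$ norm, the truncation error is
$$e_N=\tfrac12\|\pi_N-\pi\|\ \ge\ t_N .$$

### 1.1 Previous results

The censored chain attains $e_N=t_N$ (Zhao and Liu [21]), but in general it cannot be computed. For computable truncations, the known general upper bounds use Lyapunov functions [6, 13, 15, 20] and do not identify the order of the error. Among the open questions in their survey, Kuntz, Thomas, Stan and Barahona [12] single out the a priori prediction of the error. They ask whether it is proportional to the tail mass.

Masuyama, Katsumata and Kimura [16] studied the phase-preserving truncation of level-homogeneous M/G/1-type chains. Assuming finite second moments and subexponential integrated tails, they proved
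$$\pi_N(y)-\pi(y)\sim t_N\,\pi(y)\qquad\text{for each fixed }y. \tag{1}$$
They posed two problems: find a geometric convergence formula, and find the speed of convergence in total variation.

Ouchi and Masuyama [17] later treated a different approximation, in which the increments are truncated. Their total variation formula requires subexponential tails and a rank-one downward block. Bu and Zhao [4] proved that the phase-preserving truncation of an M/G/1-type chain converges, and built an asymptotically optimal scheme by approximating the censored matrix.

Finite-buffer loss rates have been found one regime at a time: for light tails [2, 3, 9], for subexponential tails without phases [1, 8], and for special structures [7].

### 1.2 The error has the order of the tail mass

An *$r$-path* of a chain is a path that has at most $r$ steps, stays within $r$ levels of its starting point, and has probability at least $1/r$. The symbols $\mathbb P^N_x,\mathbb E^N_x$ refer to $P_N$, and $\mathbb E_x$ refers to $P$. Fix a state $o\in L_0$.

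**Theorem 1.** *Suppose $P(x,y)=0$ whenever $\ell(y)<\ell(x)-1$. Let $N\ge r\ge2$ be integers, and assume:*

- **(A1)** *every state is joined to every other state of its level by an $r$-path of $P$;*
- **(A2)** *every $x\in S_N\setminus L_0$ is joined to level $\ell(x)-1$ by an $r$-path of $P_N$.*

*Then $\pi_N$ is unique and, with $C$ depending only on $r$,*
$$t_N\le e_N\le t_N+C\,\pi(L_{N+1}).$$

The upward jumps and the dependence on the level are otherwise arbitrary. The drift may vanish or change sign, so the bound is also uniform in heavy traffic. Condition (A2) says that the truncation creates no trap. It holds for every top truncation if $P$ has descending $r$-paths that never rise above their starting level.

The second theorem allows unbounded jumps in both directions. Put
$$\varepsilon(s)=\sup_x\mathbb E_x\big(\ell(x)-\ell(X_1)-s\big)^+,\qquad \zeta=\inf\{n\ge1:\ \ell(X_n)<\ell(X_0)\text{ or }X_n=o\}.$$

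**Theorem 2.** *Let $(P_N)$ be top truncations, and assume:*

- **(B1)** *$\varepsilon(s)\to0$ as $s\to\infty$;*
- **(B2)** *for some $b$ and all large $N$, $\mathbb E^N_x\zeta\le b$ for all $x\in S_N$;*
- **(B3)** *for each $h$ there is an $r$ such that, for all large $N$, any two states of $S_N$ at most $h$ levels apart are joined to a common state by $r$-paths of $P_N$.*

*Then there is a constant $C$ such that, for all large $N$, $\pi_N$ is unique and*
$$t_N\le e_N\le t_N+C\sum_{m\ge1}\varepsilon(m-1)\,\pi(L_{N+m}).$$

**Corollary 3.** *Assume the hypotheses of Theorem 1 for a fixed $r$ and all large $N$, or those of Theorem 2. Then $e_N\asymp t_N$. If $\pi$ is long-tailed, meaning $t_{N+1}/t_N\to1$, then*
$$\pi_N-\pi=t_N\pi-\pi1_{\{\ell>N\}}+o(t_N)\quad\text{in }\ell^1 .$$
*In particular, (1) holds and $e_N\sim t_N$.*

So for long-tailed $\pi$, every such truncation is asymptotically optimal among all distributions on $S_N$.

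### 1.3 The exact first-order term

Now let $L_k=\{k\}\times\mathcal J$ for $k\ge1$ and $L_0=\{0\}\times\mathcal J_0$. We use the *natural truncation* $P_N=P\Pi_N$, where $\Pi_N$ maps $(k,i)$ to $(k\wedge N,i)$. This is the finite-buffer model of [16]. Its *loss rate* is
$$\lambda_N=\sum_{x\in S_N}\pi_N(x)\,\mathbb E_x(\ell(X_1)-N)^+ .$$

Let $(A_m)_{m\in\mathbb Z}$ be nonnegative matrices on $\mathcal J$ with $\sum_m|m|A_m<\infty$. Suppose $\bar A=\sum_m A_m$ is stochastic and irreducible, with stationary vector $\varpi$. The *free walk* on $\mathbb Z\times\mathcal J$ has kernel $\mathcal A((k,i),(k+m,j))=A_m(i,j)$. Under $\mathbb P_i$, let $Z_n$ be its level when started at $(0,i)$. Reading undefined matrix entries as zero, we assume:

- **(C1)** $\mathbb E_x\ell(X_1)<\infty$ for all $x$, and
$$\chi_k:=\max_{x\in L_k}\sum_y(1+|\ell(y)-k|)\,|P(x,y)-\mathcal A(x,y)|\to0;$$
- **(C2)** $\mu:=-\varpi\sum_m mA_m\mathbf 1>0$;
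- **(C3)** (aperiodicity) for some phase $i_0$, the displacements of free paths from phase $i_0$ back to phase $i_0$ have greatest common divisor $1$.

Conditions (C1) and (C2) hold for GI/G/1-type chains with finite first moments and negative drift. In particular, they follow from the basic Assumption 2.1 of [16].

Define
$$D=\Big(\sup_{n\ge1}Z_n\Big)^-,\qquad \kappa_N=\frac1\mu\sum_{m\ge1}\sum_{i\in\mathcal J}\pi(N+m,i)\,\mathbb E_i[m\wedge D].$$
Let $Q=\mathcal A\Pi_0$ be the free walk clipped at level $0$. It is a transient chain on $H=\mathbb Z_{\le0}\times\mathcal J$. Put
$$U=\sum_{n\ge0}Q^n,\qquad \nu_{m,i}=\big(\mathcal A((m,i),\cdot)-\delta_{(m,i)}\big)\Pi_0,\qquad K_{m,i}=\nu_{m,i}U .$$
Let $W_N$ be the signed measure $\sum_{m\ge1,\,i}\pi(N+m,i)K_{m,i}$, translated up by $N$ levels.

**Theorem 4.** *Under (C1)–(C3), the $K_{m,i}$ are bounded in $\ell^1$, $\kappa_N\asymp t_N$, and*
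$$\pi_N-\pi=\kappa_N\pi-\pi1_{\{\ell>N\}}-W_N+o(t_N)\quad\text{in }\ell^1. \tag{2}$$
*Moreover, for every fixed $y$,*
$$\pi_N(y)-\pi(y)\sim\kappa_N\pi(y),\qquad e_N\sim t_N+\|W_N^+\|,\qquad \lambda_N\sim\mu\kappa_N. \tag{3}$$

Nothing is assumed about the shape of any tail. By (3), the computable quantity $\lambda_N/\mu$ is an asymptotically exact estimate of the relative error at every state.

For M/G/1-type chains $D\in\{0,1\}$, so
$$\lambda_N\sim\mu\kappa_N=\sum_i q_i\sum_{k>N}\pi(k,i),\qquad q_i=\mathbb P_i(Z_n<0\text{ for all }n\ge1).$$

**Corollary 5 (the two problems of [16]).** *Assume (C1)–(C3).*

*(a) If $\pi$ is long-tailed, then $\|\pi_N-\pi\|\sim2t_N$ and $\lambda_N\sim\mu t_N$.*

*(b) Suppose $\pi(k,i)/g(k)\to u_i$, where $u\ne0$ and $g(k+1)/g(k)\to\gamma\in(0,1)$. Then*
$$\frac{\pi_N(y)-\pi(y)}{g(N)}\to\frac{\pi(y)}\mu\sum_{m\ge1,\,i}\gamma^mu_i\,\mathbb E_i[m\wedge D]>0,$$
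$$\frac{e_N}{g(N)}\to\frac{\gamma}{1-\gamma}\sum_iu_i+\Big\|\Big(\sum_{m\ge1,\,i}\gamma^mu_iK_{m,i}\Big)^+\Big\|.$$

Under the subexponential assumption of [16], $t_N$ is asymptotic to a positive multiple of a subexponential tail [14, Theorem 3.1], so (a) applies. With $g(k)=\gamma^k$, the hypothesis of (b) is the usual light-tail asymptotic for $\pi$; see [11] for sufficient conditions. For M/G/1-type chains, (b) then gives the formula proposed in [16, §6], with limit
$$\phi(y)=\frac{\gamma\sum_iu_iq_i}{(1-\gamma)\mu}\,\pi(y).$$

Section 6 proves (1) for periodic chains too, assuming only that $\pi$ is long-tailed. It also shows that $e_N\asymp t_N$ can fail in three situations: for periodic chains, in two dimensions, and for long downward jumps without (B2). So the question of [12] has a negative answer in general, and a positive one under Theorems 1 and 2.

## 2. The basic identity

We apply the standard perturbation identity (see [19]) with the Green function of the *truncated* chain. The source term then involves only $\pi$.

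Let $\tau_y$ and $\tau_y^+$ be the first times $n\ge0$ and $n\ge1$ at which $X_n=y$. Suppose $o$ is accessible from every state under $P_N$. This follows from (A1)–(A2), and also from (B2). Then $\pi_N$ is unique and $\pi_N(o)>0$. Put
$$G_N(x,y)=\mathbb E^N_x\sum_{0\le n<\tau_o}1\{X_n=y\}.$$

For $x\ne o$, row $x$ of $(I-P_N)G_N$ is $\delta_x$. By the cycle formula, row $o$ is $\delta_o-\pi_N/\pi_N(o)$, whose norm is $\mathbb E^N_o\tau_o^+-1$. Hence every signed measure $\xi$ on $S_N$ satisfies
$$\xi(I-P_N)G_N=\xi-\frac{\xi(o)}{\pi_N(o)}\,\pi_N. \tag{4}$$

Take $\xi=\pi1_{S_N}$. Stationarity of $\pi$ gives $\xi(I-P_N)=\alpha_N-\beta_N$, where, for $y\in S_N$,
$$\alpha_N(y)=\sum_{x\notin S_N}\pi(x)P(x,y),\qquad\beta_N(y)=\sum_{x\in S_N}\pi(x)(P_N-P)(x,y).$$
These nonnegative measures have the same mass $\Phi_N\le t_N$, and $\beta_N$ is carried by $L_N$. By (4),
$$w_N:=\pi1_{S_N}-\frac{\pi(o)}{\pi_N(o)}\pi_N=(\alpha_N-\beta_N)G_N. \tag{5}$$
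Taking total masses in the definition of $w_N$ and rearranging gives
$$\pi_N-\pi=(t_N+w_N\mathbf 1)\,\pi_N-\pi1_{\{\ell>N\}}-w_N. \tag{6}$$
On $S_N$ this implies $\pi-\pi_N\le w_N^++\|w_N^-\|\pi_N$. Since $e_N=\|(\pi-\pi_N)^+\|$, we obtain
$$t_N\le e_N\le t_N+\|w_N\|. \tag{7}$$

## 3. Proof of Theorem 1

Without a drift condition, $G_N$ can be enormous. We show that its oscillations are nevertheless bounded. Put $R=r^{r+1}$.

**Step 1: bounded oscillation.** Fix $y\in S_N\setminus\{o\}$ and let $k=\min(\ell(y),N-r)$. We claim that
$$0\le G_N(y,y)-G_N(x,y)\le R\qquad\text{whenever }\ell(x)\ge k. \tag{8}$$
Let $f(x)=\mathbb P^N_x(\tau_o<\tau_y)$ and $p=\mathbb P^N_y(\tau_o<\tau_y^+)$. Then $G_N(y,y)=1/p$, and the difference in (8) equals $f(x)/p$.

Let $z\in L_k\setminus\{y\}$. From $y$, follow at most $r$ paths from (A2) down to level $k$, and then one path from (A1) to $z$. The last path stays in $S_N$ because $k\le N-r$. The whole path has $P_N$-probability at least $1/R$.

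After deleting an initial segment, we may assume that this path does not return to $y$. Therefore $p\ge f(z)/R$. This remains true if the path passes through $o$.

From a level above $k$, the chain must visit $L_k$ in order to reach $o$. So $f(x)\le\max_{L_k}f\le Rp$, which proves (8).

**Step 2: loss of memory.** We use products of first-passage matrices, as in [10]. Let $F_k(x,\cdot)$ be the law of the first entrance into $L_k$ under $P_N$.

Suppose $k+r+1\le N-r$ and $x,z\in L_{k+r+1}$. The $r$-path from $x$ to $z$ stays in $S_N$ and above level $k$. Hence $F_k(x,\cdot)\ge F_k(z,\cdot)/r$. The first-entrance kernel from $L_{k+r+1}$ to $L_k$ therefore contracts total variation distance by the factor $1-1/r$. Iterating, for $x,x'\in L_N$ and $k\le N-r$,
$$\tfrac12\|F_k(x,\cdot)-F_k(x',\cdot)\|\le(1-1/r)^{\lfloor(N-r-k)/(r+1)\rfloor}. \tag{9}$$

**Step 3: conclusion.** Let $x,x'\in L_N$. If $k=\ell(y)\le N-r$, then
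$$G_N(x,y)=\sum_{z\in L_k}F_k(x,z)G_N(z,y),$$
and we combine (8) with (9). If $\ell(y)>N-r$, we use (8) alone. In both cases,
$$|G_N(x,y)-G_N(x',y)|\le C_r\,\theta^{N-\ell(y)},\qquad\theta=(1-1/r)^{1/(r+1)}.$$
For $y=o$ the left side is zero.

Both $\alpha_N$ and $\beta_N$ are carried by $L_N$, and $\Phi_N\le\pi(L_{N+1})$. So (5) gives
$$|w_N(y)|\le C_r\,\theta^{N-\ell(y)}\,\pi(L_{N+1}). \tag{10}$$
By (A1), $\sum_{n=0}^rP^n(x,y)\ge1/r$ for all $x,y\in L_k$, so $|L_k|\le r(r+1)$. Summing (10) over $y$ and applying (7) proves the theorem. ∎

**Remark.** Consider a continuous-time chain with jump matrix $P$ as above and jump rates $q(x)\asymp(1+\ell(x))^s$, $s\ge0$. Its full and truncated stationary laws are proportional to $\pi/q$ and $\pi_N/q$. Dividing (10) by $q(y)$ and repeating (6)–(7) gives Theorem 1 for this chain, with $C$ depending also on $q$.

## 4. Proofs of Theorem 2 and Corollary 3

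Put $d(x,x')=|\ell(x)-\ell(x')|$. Define a metric by $\rho(x,x')=\max(1,d(x,x'))$ for $x\ne x'$. The following lemma adapts Pitman's use of coupling to compare occupation measures [18].

**Lemma 6.** *Under (B1)–(B3) there is a constant $\Lambda$ such that, for all large $N$,*
$$\Delta(x,x'):=\|G_N(x,\cdot)-G_N(x',\cdot)\|\le\Lambda\,\rho(x,x')\qquad(x,x'\in S_N).$$

*Proof.* The chains $P_N$ and $P$ have the same downward jumps, and $\varepsilon(0)<\infty$ by (B1). Since $\ell(X_\zeta)\le\ell(X_0)$, an upward first step is at most the sum of the downward jumps up to time $\zeta$. That sum has mean at most $b\,\varepsilon(0)$. Hence
$$\mathbb E^N_x\,d(x,X_1)\le a:=(b+1)\,\varepsilon(0). \tag{11}$$

Choose an integer $T\ge1$ with $b\,\varepsilon(T)\le1/4$. Let $M\ge0$ be the maximum of $\Delta-2bd$ on $S_N^2$. Suppose it is attained at $(x,x')$ with $\ell(x)\ge\ell(x')$, and write $d_0=d(x,x')$.

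*We first show that $d_0\le4T$.* Suppose not. Run the chain from $x$ until the first time $\sigma$ at which its level is at most $\ell(x')$. Then $\sigma\le\tau_o$, and $\mathbb E\sigma\le bd_0$ by (B2). The undershoot $d(X_\sigma,x')$ is at most the last downward jump, so
$$\mathbb E\,d(X_\sigma,x')\le T+\mathbb E\sum_{n<\sigma}\big(\ell(X_n)-\ell(X_{n+1})-T\big)^+\le T+bd_0\,\varepsilon(T)<d_0/2 .$$
By the strong Markov property,
$$\Delta(x,x')\le\mathbb E\sigma+\mathbb E\,\Delta(X_\sigma,x')<bd_0+M+bd_0 .$$
This contradicts $\Delta(x,x')=M+2bd_0$.

*We now bound $M$.* Apply (B3) with $h=4T$ to get $r$-paths, of lengths $n$ and $n'$, from $x$ and $x'$ to a common state. Independent chains $X,X'$ started at $x,x'$ satisfy $\mathbb P(X_n=X'_{n'})\ge r^{-2}$.

Every row of $(I-P_N)G_N$ has norm at most $b$. So every row of $G_N-P_N^nG_N$ has norm at most $rb$, and likewise for $n'$. Together with (11), this gives
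$$M\le\Delta(x,x')\le2rb+\mathbb E\,\Delta(X_n,X'_{n'})\le2rb+(1-r^{-2})M+2b(4T+2ra).$$
Thus $M\le M_0:=2br^2(r+4T+2ra)$, and $\Lambda=M_0+2b$ works. ∎

*Proof of Theorem 2.* For $y\in S_N$ and $z\in L_N$ we have $\rho(y,z)\le N+1-\ell(y)$. By (5) and Lemma 6,
$$\|w_N\|\le\Lambda\sum_{x\notin S_N}\pi(x)\,\mathbb E_x(N+1-\ell(X_1))^+\le\Lambda\sum_{m\ge1}\varepsilon(m-1)\,\pi(L_{N+m}). \tag{12}$$
Now apply (7). ∎

*Proof of Corollary 3.* Both (10) and (12) give $\|w_N\|=O(t_N)$. So $e_N\asymp t_N$, and $\pi_N\to\pi$ in $\ell^1$. If $\pi$ is long-tailed, then $\pi(L_{N+m})=o(t_N)$ for each fixed $m$. Hence $\|w_N\|=o(t_N)$, using (B1) in the case of (12). Insert this in (6). ∎

## 5. Proofs of Theorem 4 and Corollary 5

### 5.1 The hypotheses of Theorem 2 hold

**Lemma 7.** *For the natural truncation, (C1) and (C2) imply (B1) and (B2). Together with (C3), they imply (B3).*

*Proof of (B1).* A fall of more than $s$ levels must start above level $s$. Hence
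$$\varepsilon(s)\le\max_i\mathbb E_i(-Z_1-s)^++\sup_{k>s}\chi_k\to0.$$

*Proof of (B2).* Solve $(I-\bar A)v=\sum_mmA_m\mathbf 1+\mu\mathbf 1$, which is possible because $\varpi$ annihilates the right side. Extend $v$ by zero to $\mathcal J_0\setminus\mathcal J$, and put $V(k,i)=k+v(i)$. Then $\mathcal AV-V=-\mu$, so by (C1),
$$PV-V=-\mu+\eta,\qquad\eta\text{ bounded},\quad\eta(x)\to0\text{ as }\ell(x)\to\infty. \tag{13}$$
Also $P_NV\le PV$.

Choose $k_0$ so that $\eta\le\mu/2$ above level $k_0$, and $T$ so that $\varepsilon(T)\le\mu/4$. For $\ell(x)>k_0$, Dynkin's formula and the undershoot bound used in Lemma 6 give
$$\frac\mu2\,\mathbb E^N_x(\zeta\wedge n)\le V(x)-\mathbb E^N_xV(X_{\zeta\wedge n})\le2\max|v|+T+\varepsilon(T)\,\mathbb E^N_x(\zeta\wedge n).$$
So $\mathbb E^N_x\zeta\le b_1$ for these $x$, with $b_1$ independent of $x$ and $N$.

From $x\in S_{k_0}$, the mean return time to $S_{k_0}$ is then at most $1+b_1\mathbb E_x\ell(X_1)$. Fix a $P$-path of positive length from each such $x$ to $o$. For large $N$ these paths lie in $S_N$. The number of returns to $S_{k_0}$ needed to reach $o$ therefore has a geometric tail, uniformly in $N$. This bounds $\mathbb E^N_x\tau_o^+$, and hence $\mathbb E^N_x\zeta$.

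*Proof of (B3).* Call a finite free path of positive probability, taken up to translation, a *word*. Call it *closed* if it starts and ends in phase $i_0$. Given finitely many words, (C1) provides $k_1$ and $p>0$ with the following property. From any level in $[k_1,N]$, the chain $P_N$ follows each word, clipped at $N$, with probability at least $p$.

By (C2), some closed word $c$ has negative displacement. Take two states at most $h$ levels apart. From each, follow a fixed word to phase $i_0$, and then $n$ copies of $c$. The greatest height of these words is bounded independently of $n$, and hence so is the total amount clipped. The two endpoints are therefore at most $h'$ levels apart, with $h'$ independent of $n$.

By (C3), each integer in $[-h',h']$ is the difference of the displacements of two closed words. Fix such pairs. Then choose $n$ so large that none of these words, started at the endpoints, reaches level $N$. Appending the appropriate pair brings the two paths to a common state.

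This proves (B3) for all pairs above some level $k_1$. For the finitely many remaining pairs, use fixed paths to $o$. ∎

### 5.2 The limit near the top level

In this subsection and the next, translate levels by $-N$, so that the top level is $0$. All measures live on $\Omega=\mathbb Z\times(\mathcal J\cup\mathcal J_0)$, with the metric $\rho$.

Start the free walk at $(k,i)$ and clip it at level $0$ after every step. Its level at time $n\ge1$ is
$$Y^k_n=k+Z_n-(k+M_n)^+,\qquad M_n=\max_{1\le s\le n}Z_s. \tag{14}$$
Thus $Y^k_n/n\to-\mu$ almost surely. The convergence also holds in $L^1$, because the increments are uniformly integrable. In particular, $Q$ is transient, $U(x,y)\le U(y,y)<\infty$, and $Q^n(x,y)\to0$.

For a signed measure $\nu$ of total mass zero, put
$$\|\nu\|_*=\sup\{\nu f:\ f\text{ bounded and 1-Lipschitz on }\Omega\}.$$
Clipping is 1-Lipschitz, so $\|\nu\Pi_0\|_*\le\|\nu\|_*$. Also
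$$\|\delta_x-Q(x,\cdot)\|_*\le a':=1+\max_i\mathbb E_i|Z_1|.$$

If $|f|\le1$, then $G_Nf$ is $\Lambda$-Lipschitz by Lemma 6. It extends to a bounded $\Lambda$-Lipschitz function on $\Omega$. Hence
$$\|\nu G_N\|\le\Lambda\|\nu\|_*\qquad\text{for $\nu$ of mass zero on $S_N$.} \tag{15}$$

The next lemma is a stability and consistency argument of the kind used in the finite section method [5].

**Lemma 8.** *Let $\nu$ be a signed measure on $H$ with mass zero and finite first moment. Let $\nu_N$ be measures of mass zero on $S_N$ with $\|\nu_N-\nu\|_*\to0$. Then $u=\nu U$ lies in $\ell^1$, $u(I-Q)=\nu$, and $\|\nu_NG_N-u\|\to0$.*

*Proof.* By (15), the measures $u_N=\nu_NG_N$ are bounded in $\ell^1$. They satisfy $u_N(I-P_N)(y)=\nu_N(y)$ for $y\ne o$. Every subsequence has a further subsequence along which $u_N$ converges pointwise on $H$ to some $u\in\ell^1$.

For fixed $x,y\in H$ we have $P_N(x,y)\to Q(x,y)$ and $\nu_N(y)\to\nu(y)$. By (11), $P_N(x,y)\le a/d(x,y)$, so distant states $x$ contribute uniformly little to $u_NP_N(y)$. We may therefore pass to the limit and obtain $u(I-Q)=\nu$. It follows that $u-uQ^n=\nu\sum_{s<n}Q^s$. Letting $n\to\infty$ shows that $u=\nu U$.

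It remains to prove convergence in norm. Let $u^R$ be the restriction of $u$ to levels $\ge-R$. For $N>R$, (4) gives $u^R=u^R(I-P_N)G_N$. Moreover,
$$\nu_N-u^R(I-P_N)=(\nu_N-\nu)+(u-u^R)(I-Q)+u^R(P_N-Q).$$
By (15),
$$\|u_N-u^R\|\le\Lambda\Big(\|\nu_N-\nu\|_*+a'\|u-u^R\|+\|u\|\sup_{k\ge N-R}\chi_k\Big).$$
Let $N\to\infty$ and then $R\to\infty$. ∎

### 5.3 The expansion

For $x=(N+m,i)$ in the original coordinates, let $\nu^N_{m,i}$ be the translate of $(P(x,\cdot)-\delta_x)\Pi_N$. Splitting the identity $\pi(I-P)\Pi_N=0$ at level $N$ gives
$$\alpha_N-\beta_N=\sum_{m\ge1,\,i}\pi(N+m,i)\,\nu^N_{m,i}. \tag{16}$$
Since $\|\nu^N_{m,i}-\nu_{m,i}\|_*\le\chi_{N+m}$, Lemma 8 shows that $\nu^N_{m,i}G_N\to K_{m,i}$ in $\ell^1$ for each $(m,i)$.

*This convergence is uniform in $m$.* Put
$$\nu_{\infty,i}=\sum_j\big(\bar A(i,j)-1_{\{i=j\}}\big)\delta_{(0,j)},\qquad K_{\infty,i}=\nu_{\infty,i}U.$$
Lemma 8 gives $\nu_{\infty,i}G_N\to K_{\infty,i}$. Also $\|\nu_{m,i}-\nu_{\infty,i}\|_*\le\omega_m$, where $\omega_m=\max_j\mathbb E_j(m+Z_1)^-\to0$. By (15),
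$$\|\nu^N_{m,i}G_N-\nu_{\infty,i}G_N\|\le\Lambda(\chi_{N+m}+\omega_m).$$
Letting $N\to\infty$ gives $\|K_{m,i}-K_{\infty,i}\|\le\Lambda\omega_m$. These two bounds prove the uniformity. They also show that $\{K_{m,i}\}$ is relatively compact in $\ell^1$.

From (5) and (16) we conclude, in the original coordinates, that
$$w_N=W_N+o(t_N)\quad\text{in }\ell^1. \tag{17}$$

*We next compute the total mass of $K_{m,i}$.* By Lemma 8, $K_{m,i}(f-Qf)=\nu_{m,i}f$ for bounded $f$. By truncation of $f$ and dominated convergence, this extends to all Lipschitz $f$.

The function $f=\sum_{s<n}Q^s\ell$ is Lipschitz, because it differs from $n\ell$ by a bounded function. By (14), $Y^m_s-Y^0_s=m\wedge M_s^-$ for $s\ge1$. With $Y^0_0=0$, we obtain
$$K_{m,i}(\ell-Q^n\ell)=\sum_{s=0}^{n-1}\mathbb E_i[Y^m_{s+1}-Y^0_s]=\sum_{s=1}^n\mathbb E_i[m\wedge M_s^-]+\mathbb E_iY^0_n .$$
Divide by $n$ and let $n\to\infty$. The functions $(\ell-Q^n\ell)/n$ are bounded by $a'$ and tend pointwise to $\mu$. Hence
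$$\mu\,K_{m,i}\mathbf 1=\mathbb E_i[m\wedge D]-\mu .$$
This says exactly that $t_N+W_N\mathbf 1=\kappa_N$. In particular $\kappa_N=O(t_N)$. Since $\pi_N\to\pi$ in $\ell^1$, equations (6) and (17) prove (2).

### 5.4 Consequences

By relative compactness of $\{K_{m,i}\}$, the part of $W_N$ below level $N/2$ has norm $o(t_N)$. The part of $\kappa_N\pi$ at or above that level also has norm $o(t_N)$. So, up to $o(t_N)$, the three terms in (2) have disjoint supports. This gives
$$e_N=t_N+\|W_N^+\|+o(t_N),\qquad\pi_N(y)-\pi(y)=\kappa_N\pi(y)+o(t_N). \tag{18}$$

For the loss rate, use $V$ and $\eta$ from (13). The mean absolute jumps of $P$ are bounded. Applying stationarity to $V\wedge n$ and using dominated convergence therefore gives $\pi(PV-V)=0$, that is, $\pi\eta=\mu$. Also
$$\lambda_N=\pi_N(PV-P_NV)=\pi_N(PV-V).$$
Since $\eta$ is bounded and vanishes at infinity, (2) yields
$$\lambda_N=(\pi_N-\pi)\eta=\mu\kappa_N+o(t_N). \tag{19}$$

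It remains to bound $\kappa_N$ from below. For $N'>N$, the measure
$$\pi_N(I-P_{N'})=\pi_N(P\Pi_N-P\Pi_{N'})$$
has $\|\cdot\|_*$-norm at most $\lambda_N$. Applying (4) and (15) at level $N'$ gives
$$\Big\|\pi_N-\frac{\pi_N(o)}{\pi_{N'}(o)}\,\pi_{N'}\Big\|\le\Lambda\lambda_N .$$
Restrict to levels above $N$ and let $N'\to\infty$. We get $t_N\pi_N(o)/\pi(o)\le\Lambda\lambda_N$. With (19), this proves $\kappa_N\asymp t_N$. Now (18) and (19) give (3), and Theorem 4 is proved. ∎

*Proof of Corollary 5.* Part (a) follows from Lemma 7, Corollary 3 and (3).

For (b), fix $\gamma'\in(\gamma,1)$. We have $\pi(N+m,i)/g(N)\to\gamma^mu_i$, and for large $N$ these ratios are bounded by $C\gamma'^{\,m}$. Apply dominated convergence in (3). The first limit is positive because $\kappa_N\asymp t_N\asymp g(N)$. ∎

## 6. Periodic chains and counterexamples

Condition (B2) alone gives $\mathbb E^N_x\tau_o\le b(N+1)$. So (5) and (7) yield, for levels of any size,
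$$e_N\le t_N+2b(N+1)\Phi_N=O(Nt_N). \tag{20}$$
Examples 1 and 2 below show that the term $N\Phi_N$ cannot be improved. The pointwise formula (1), however, survives periodicity. The next result contains the main theorem of [16].

**Proposition 9.** *Consider the natural truncation of a level-homogeneous M/G/1-type chain satisfying (C1) and (C2). If $\pi$ is long-tailed, then (1) holds.*

*Proof.* Here $\alpha_N$ and $\beta_N$ are carried by $L_N$, and $\Phi_N\le\pi(L_{N+1})=o(t_N)$. By (6), it suffices to show that $w_N(y)$ and $w_N\mathbf 1$ are $O(\Phi_N)$.

A fixed path from $y$ to $o$ gives $G_N(x,y)\le G_N(y,y)\le C_y$ for large $N$. This bounds $w_N(y)$.

For $w_N\mathbf 1$, we must bound the oscillation of $\mathbb E^N_x\tau_o$ over $x\in L_N$. By Lemma 7, (B2) holds. So $\mathbb E^N_x\tau_o$ is within $b$ of the mean time $T_N(x)$ to reach $L_0$.

Now $T_N$ is also the mean time for the free walk clipped at $N$ to reach level $0$. Hence $T_N(k,j)$ is nondecreasing in $k$. Waiting until the phase equals $j$ gives $T_N(N,i)\le C+T_N(N,j)$, where $C$ is the largest mean hitting time of $\bar A$. ∎

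**Example 1: periodicity.** Let $L_0=\{o\}$ and $\mathcal J=\{0,1\}$. From $(k,i)$ the chain moves to $(k-1,1-i)$, or to $o$ if $k=1$. From $o$ it jumps to $(n,i)$, $n\ge1$, with probability $b_n$ if $n+i$ is even and $2^{-n}b_n$ if $n+i$ is odd. Here $b_n=ce^{-\sqrt n}$, with $c$ a normalizing constant. This chain satisfies all the assumptions of [16], and
$$t_N\asymp Ne^{-\sqrt N},\qquad \Phi_N\asymp N^{1/2}e^{-\sqrt N}.$$

Let $O$ be the set of states with $k+i$ odd. Parity is preserved during a descent, but clipping changes it when $n-N$ is odd. Clipping also shortens cycles, so $\pi_N(o)\ge\pi(o)$. The cycle formula gives
$$e_N\ge\pi_N(O)-\pi(O)\ge\pi(o)\Big(N\sum_{\substack{n>N\\ n-N\text{ odd}}}b_n-\sum_{n>N}n2^{-n}b_n\Big)\asymp\sqrt N\,t_N .$$
So Corollary 5(a) is false without (C3).

**Example 2: two dimensions.** On $\mathbb Z_+^2$, each of the two upward unit steps has probability $1/10$, and each of the two downward unit steps has probability $4/10$. Steps leaving the quadrant are suppressed. Put $\ell(x)=x_1+x_2$. The chain is reversible with $\pi(x)\propto4^{-\ell(x)}$, so $t_N\asymp\pi(L_N)$. Send all overflow to $(N,0)$. Then (B2) holds, and $\pi_N(o)\to\pi(o)$ by (20).

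For $f(x)=x_1-x_2$ we have $|Pf-f|\le2/5$ and $\pi(Pf-f)=0$. Hence
$$\tfrac45\,e_N\ge\pi_N(f-Pf)=\pi_N(P_Nf-Pf)=\tfrac25\sum_{x\in L_N}\pi_N(x)\,x_2 .$$

The process $2^{\ell(X_n)}$ is a supermartingale until $\tau_o$. So from $x\in L_N$, the original chain reaches $o$ before leaving $S_N$ with probability at least $1/2$. Reversing these paths in the cycle formula gives
$$\frac{\pi_N(x)}{\pi_N(o)}\ge\frac12\,\frac{\pi(x)}{\pi(o)}.$$
Together with (20), this shows that $e_N\asymp Nt_N$.

**Example 3: long downward jumps without (B2).** Take singleton levels and $N_j=10^j$, $j\ge1$. Let $h(0)=0$. Let $h(k+1)-h(k)$ equal $-1$ if $N_j-2j\le k<N_j-j$ for some $j$, and $+1$ otherwise. Put $\pi(k)\propto2^{-h(k)}$.

Place the flow $c_k=\frac14\min(\pi(k),\pi(k+1))$ in each direction between $k$ and $k+1$. For each $j$, add the flow $f_j=2^{-j/2}\pi(N_j)/8$ around the cycle
$$N_j-2j\to N_j-2j+1\to\dots\to N_j+1\to N_j-2j.$$
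Let $P(x,y)$ be the flow from $x$ to $y$ divided by $\pi(x)$, with the remaining probability on the diagonal. Then $\pi$ is stationary. Nearest-neighbour steps have probability at least $1/8$, and the jumps have a uniformly bounded exponential moment. So (A1), (A2), (B1) and (B3) all hold.

For $N=N_j$, the balance equations show that $g=\pi_N/\pi$ is constant on $[0,N-2j]$, and that
$$g(k+1)=(1+f_j/c_k)\,g(k)\qquad(N-2j\le k<N).$$
Thus $g(N-j)\ge(1+2^{-j/2-1})g(0)$. Consequently, one of $|g(0)-1|$ and $|g(N-j)-1|$ is at least $2^{-j/2-3}$.

Since $\pi(0)\ge\pi(N-j)=2^j\pi(N)$, we get $e_N\ge2^{j/2-4}\pi(N)$. On the other hand, $h(N+n)\ge h(N)+n/2$ for all $n\ge0$, so $t_N=O(\pi(N))$. Hence $e_{N_j}/t_{N_j}\to\infty$.

## References

1. L. N. Andersen, Subexponential loss rate asymptotics for Lévy processes, *Math. Methods Oper. Res.* 73 (2011).
2. S. Asmussen and M. Pihlsgård, Loss rates for Lévy processes with two reflecting barriers, *Math. Oper. Res.* 32 (2007).
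3. A. Baiocchi, Analysis of the loss probability of the MAP/G/1/K queue, Part I, *Stochastic Models* 10 (1994).
4. Q. Bu and Y. Q. Zhao, GTH algorithm, censored Markov chains, and RG-factorization in block-form, arXiv:2604.14347.
5. I. Gohberg and I. Feldman, *Convolution Equations and Projection Methods for Their Solution*, AMS, 1974.
6. A. Infanger and P. W. Glynn, A new truncation algorithm for Markov chain equilibrium distributions with computable error bounds, arXiv:2208.14406.
7. F. Ishizaki and T. Takine, Loss probability in a finite discrete-time queue in terms of the steady state distribution of an infinite queue, *Queueing Systems* 31 (1999).
8. P. Jelenković, Subexponential loss rates in a GI/GI/1 queue with applications, *Queueing Systems* 33 (1999).
9. J. Kim and B. Kim, Asymptotic analysis for loss probability of queues with finite GI/M/1 type structure, *Queueing Systems* 57 (2007).
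10. M. Kimura and T. Takine, Computing the conditional stationary distribution in Markov chains of level-dependent M/G/1-type, *Stochastic Models* 34 (2018).
11. T. Kimura, K. Daikoku, H. Masuyama and Y. Takahashi, Light-tailed asymptotics of stationary tail probability vectors of Markov chains of M/G/1 type, *Stochastic Models* 26 (2010).
12. J. Kuntz, P. Thomas, G.-B. Stan and M. Barahona, Stationary distributions of continuous-time Markov chains: a review of theory and truncation-based approximations, *SIAM Review* 63 (2021); arXiv:1909.05794.
13. Y. Liu and W. Li, Error bounds for augmented truncation approximations of Markov chains via the perturbation method, *Adv. Appl. Probab.* 50 (2018).
14. H. Masuyama, A sufficient condition for the subexponential asymptotics of GI/G/1-type Markov chains with queueing applications, *Ann. Oper. Res.* 247 (2016).
15. H. Masuyama, Error bounds for last-column-block-augmented truncations of block-structured Markov chains, *J. Oper. Res. Soc. Japan* 60 (2017).
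16. H. Masuyama, Y. Katsumata and T. Kimura, A subgeometric convergence formula for finite-level M/G/1-type Markov chains, arXiv:1809.03179.
17. K. Ouchi and H. Masuyama, A geometric convergence formula for the level-increment-truncation approximation of M/G/1-type Markov chains, arXiv:2209.00310; A subgeometric convergence formula for total-variation error of the level-increment truncation approximation of M/G/1-type Markov chains, arXiv:2302.11181.
18. J. W. Pitman, Uniform rates of convergence for Markov chain transition probabilities, *Z. Wahrsch. Verw. Gebiete* 29 (1974).
19. P. J. Schweitzer, Perturbation theory and finite Markov chains, *J. Appl. Probab.* 5 (1968).
20. R. L. Tweedie, Truncation approximations of invariant measures for Markov chains, *J. Appl. Probab.* 35 (1998).
21. Y. Q. Zhao and D. Liu, The censored Markov chain and the best augmentation, *J. Appl. Probab.* 33 (1996).
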